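\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm,bbm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\rh}{\mathbbm{h}}
\newcommand{\rt}{\mathbbm{t}}
\newcommand{\rv}{\mathbbm{v}}
\newcommand{\rw}{\mathbbm{w}}
\newcommand{\rz}{\mathbbm{z}}
\newcommand{\rT}{\mathbbm{T}}
\newcommand{\rV}{\mathbbm{V}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\blam}{\bm{\lambda}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\one}{\bm{1}}
\newcommand{\zero}{\bm{0}}
\newcommand{\Tg}{\set{T}_{\bm{\gamma}}}
\newcommand{\SDL}{\mathrm{SINR}^{\mathrm{DL}}}
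\newcommand{\SUL}{\mathrm{SINR}^{\mathrm{UL}}}

\title{An Elementary Proof of UL-DL Duality for Cell-free Massive MIMO with Per-AP Power and Information Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miretti, Cavalcante, Bj\"ornson, and Sta\'nczak proved that the optimal precoders of a cell-free network with per-AP power and information constraints are, under the hardening bound, scaled minimum mean-square error combiners of a virtual uplink with suitable noise powers. We give a short and self-contained proof of this theorem in its original generality, using neither a convex reformulation nor a strong duality theorem. One identity for the gap between downlink and uplink power shows both that a monotone uplink power iteration converges and that its limit is optimal. The per-AP constraints are then met by maximizing a continuous function of the noise powers. The only infinite dimensional tool is the projection onto a hyperplane.
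\end{abstract}

\section{Introduction}
In a cell-free network, many access points (APs) jointly serve a set of user equipments (UEs) \cite{ngo}. Two restrictions make precoding design difficult in this setting:
\begin{itemize}
\item each AP has its own power budget; and
\item each AP has only part of the channel state information (CSI) and of the data.
\end{itemize}
The second restriction turns the precoders into functions of different observations, so that the design problem is infinite dimensional. Miretti, Cavalcante, Bj\"ornson, and Sta\'nczak \cite{mcbs} solved it for signal-to-interference-plus-noise ratio (SINR) requirements based on the hardening bound \cite{marzetta}. They showed that it reduces to power control and minimum mean-square error (MMSE) combining in a virtual uplink, where the team MMSE method \cite{team} applies.

For deterministic channels, uplink-downlink (UL-DL) duality under a sum power constraint is classical \cite{rashid,visotsky,schubert}. Yu and Lan \cite{yulan} extended it to per-antenna constraints by introducing variable uplink noise, building on the conic reformulation in \cite{wiesel}. Zhang \emph{et al.} \cite{zhang} treated several linear constraints by merging them into one weighted constraint. Later extensions include fronthaul compression \cite{fan} and sensing \cite{attiah}. These works are finite dimensional and do not cover distributed CSI.

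The only proof of the theorem in \cite{mcbs} that we know is the original one. It convexifies the SINR constraints and applies a strong duality theorem for general vector spaces. It then carries optima, dual functions, and minimizers back to the nonconvex problem, first for a full and then for a partial dual. This takes seven lemmas, after which the sum power duality is imported from the literature.

In this study we avoid these steps by starting from the uplink. For fixed noise powers we construct a solution, and an identity certifies that it is optimal and unique up to phases. This solution moves continuously with the noise powers. Hence, if an AP exceeded its budget, a small increase of its noise power would increase the dual function, which cannot happen at a maximizer. Strong duality and the existence of optimal precoders come out as conclusions.

Several ingredients are known, although we prove all that we use. The power iteration is the analogue of those in \cite{wiesel,yulan}, and starting it from zero to obtain monotonicity follows Yates \cite{yates}. The exchange of sums behind our identity is the usual rearrangement of the Lagrangian \cite{bengtsson,yulan}. Lemma~\ref{lem:convert} is the classical power conversion \cite{rashid,schubert}, and the relation between SINR and MSE appears in \cite{twotime}. The closest precedent for our last step is due to Fan, Liu, and Jiang \cite{fan}, who observed in finite dimensions that uniqueness of the inner minimizer makes the partial dual function differentiable; they work with a tight semidefinite relaxation. Our contribution is an argument in which these ingredients, together with a direct continuity estimate, suffice for the whole theorem.

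Sections~\ref{sec:math} and~\ref{sec:model} fix the tools and the model, and Section~\ref{sec:problem} states the theorem. Section~\ref{sec:duality} proves the duality, Section~\ref{sec:structure} identifies the MMSE structure, and Section~\ref{sec:conclusion} concludes.

\section{Mathematical preliminaries}\label{sec:math}
\subsection{Notation and definitions}
We write $\R_+$ and $\R_{++}$ for the nonnegative and the positive reals, $\one$ for the all-ones vector, and $\bm{e}_l$ for the $l$th unit vector. Inequalities between vectors or matrices are entrywise. A function $f$ is \emph{homogeneous} if $f(c\bm{x})=cf(\bm{x})$ for all $c>0$. Random vectors are identified when they agree almost surely (a.s.), and $\set{H}^n$ is the complex Hilbert space of square integrable random vectors in $\mathbb{C}^n$.

\subsection{Three elementary facts}
\begin{proposition}\label{prop:facts}
\begin{enumerate}[(a)]
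\item If $b$ is a nonzero continuous linear functional on a Hilbert space, then $\{b=1\}$ has a unique element of least norm, and this element is orthogonal to $\ker b$.
\item If a square matrix $\bm{A}\geq\zero$ satisfies $\bm{A}\bm{x}<\bm{x}$ for some $\bm{x}>\zero$, then $(\bm{I}-\bm{A})^{-1}$ exists and is at least $\bm{I}$.
\item A nondecreasing homogeneous function $f:\R_{++}^n\to\R_+$ is continuous.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is the projection theorem \cite[Ch.~4]{rudin}. In (b), $\bm{A}^n\bm{x}\leq\theta^n\bm{x}$ for some $\theta<1$, so $\sum_{n\geq0}\bm{A}^n$ converges to the inverse. In (c), $c^{-1}\bm{x}\leq\bm{x}'\leq c\bm{x}$ implies $c^{-1}f(\bm{x})\leq f(\bm{x}')\leq cf(\bm{x})$.
\end{proof}

\section{System model}\label{sec:model}
We use the model of \cite{mcbs}, with $L$ APs of $N$ antennas each and $K$ single-antenna UEs. The indices $j,k$ run over the UEs and $l$ over the APs.

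\subsection{Per-AP power and information constraints}
UE $k$ has a channel $\rh_k\in\set{H}^{NL}$ and a precoder $\rt_k$, whose block at AP $l$ is $\rt_{l,k}\in\set{H}^N$. This block must be measurable with respect to the CSI of AP $l$, and it must vanish if AP $l$ does not serve UE $k$. All we need is that these conditions define a closed complex subspace $\set{T}_k\subseteq\set{H}^{NL}$. We write $\rT=[\rt_1,\ldots,\rt_K]\in\set{T}:=\set{T}_1\times\cdots\times\set{T}_K$. The transmit powers form the vector $\bpi(\rT)$ with entries
\[
\pi_l(\rT):=\sum_k\E[\|\rt_{l,k}\|^2],
\]
and the budgets form a vector $\bm{P}\in\R_{++}^L$.

\subsection{Downlink and dual uplink SINRs}
For $\rv\in\set{H}^{NL}$ with blocks $\rv_l$, uplink powers $\bp\in\R_+^K$, and noise powers $\bsig\in\R_{++}^L$, define
\begin{gather*}
a_j(\rv):=\E[|\rh_j^\herm\rv|^2],\qquad b_k(\rv):=\E[\rh_k^\herm\rv],\\
\E[\|\rv\|_{\bsig}^2]:=\sum_l\sigma_l\E[\|\rv_l\|^2],\\
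Q(\rv):=\sum_jp_ja_j(\rv)+\E[\|\rv\|_{\bsig}^2].
\end{gather*}
The dependence of $Q$ on $(\bp,\bsig)$ is left implicit. The hardening bound and its uplink counterpart have the SINRs
\begin{align*}
\SDL_k(\rT)&:=\frac{|b_k(\rt_k)|^2}{\sum_ja_k(\rt_j)+1-|b_k(\rt_k)|^2},\\
\SUL_k(\rv,\bp,\bsig)&:=\frac{p_k|b_k(\rv)|^2}{Q(\rv)-p_k|b_k(\rv)|^2}\qquad(\rv\neq\zero).
\end{align*}
The moments $a_j$ may be infinite, and an SINR with infinite denominator is zero. The uplink MSE is
\begin{align}
\mathrm{MSE}_k(\rv)&:=\sum_j\E[|\sqrt{p_j}\,\rh_j^\herm\rv-\delta_{jk}|^2]+\E[\|\rv\|_{\bsig}^2]\notag\\
&\phantom{:}=Q(\rv)-2\sqrt{p_k}\,\Re\, b_k(\rv)+1.\label{eq:mse}
\end{align}

\section{Problem statement and main result}\label{sec:problem}
Fix SINR requirements $\gamma_k>0$, put $\nu_k^2:=1+1/\gamma_k$, and let $\Tg:=\{\rT\in\set{T}\mid(\forall k)~\SDL_k(\rT)\geq\gamma_k\}$. The precoding problem is
\begin{equation}\label{prob:main}
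\underset{\rT\in\Tg}{\text{minimize}}~\one^\T\bpi(\rT)\quad\text{subject to}\quad\bpi(\rT)\leq\bm{P}.
\end{equation}
We assume that some $\rT^0\in\Tg$ satisfies $\bpi(\rT^0)<\bm{P}$, which follows from the strict feasibility assumed in \cite{mcbs}.

With $\Lambda(\rT,\blam):=\one^\T\bpi(\rT)+\blam^\T(\bpi(\rT)-\bm{P})$, the partial dual problem is
\begin{equation}\label{prob:dual}
\underset{\blam\in\R_+^L}{\text{maximize}}~\tilde d(\blam):=\inf_{\rT\in\Tg}\Lambda(\rT,\blam).
\end{equation}
Up to a constant, its inner problem is the case $\bsig=\one+\blam$ of
\begin{equation}\label{prob:DL}
\underset{\rT\in\Tg}{\text{minimize}}~\bsig^\T\bpi(\rT).
\end{equation}
The dual uplink problem is
\begin{equation}\label{prob:UL}
\begin{aligned}
\underset{\rV\in\set{T},\,\bp\in\R_+^K}{\text{minimize}}\quad&\one^\T\bp\\
\text{subject to}\quad&(\forall k)~\SUL_k(\rv_k,\bp,\bsig)\geq\gamma_k,\\
&(\forall k)~\E[\|\rv_k\|_{\bsig}^2]=1.
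\end{aligned}
\end{equation}
To a feasible $\rV$ we attach the $K\times K$ matrices
\[
\bm{B}:=[a_j(\rv_k)]_{j,k},\qquad\bm{D}:=\mathrm{diag}\big(\nu_k^2|b_k(\rv_k)|^2\big),
\]
and $\bm{M}:=\bm{D}-\bm{B}$. ``Up to phases'' will mean up to multiplying each column by a constant of modulus one.

\begin{theorem}[\cite{mcbs}]\label{thm:main}
\begin{enumerate}[(i)]
\item For every $\bsig\in\R_{++}^L$, Problems~\eqref{prob:DL} and~\eqref{prob:UL} have the same optimum, and each has a solution that is unique up to phases. If $(\rV,\bp)$ solves~\eqref{prob:UL}, then $\bp>\zero$, the vector $\bq=\bm{M}^{-1}\bm{M}^\T\bp$ is well defined and positive, and $\rV\,\mathrm{diag}(\bq)^{1/2}$ solves~\eqref{prob:DL}.
\item Problem~\eqref{prob:dual} has a solution. For every solution $\blam^\star$, Problem~\eqref{prob:main} has optimum $\tilde d(\blam^\star)$, and its solutions are exactly those of~\eqref{prob:DL} with $\bsig=\one+\blam^\star$.
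\item For every $(\bp,\bsig)>\zero$, $\mathrm{MSE}_k$ has a unique minimizer $\rv_k^\star$ over $\set{T}_k$. It maximizes $\SUL_k$ over $\set{T}_k\setminus\{\zero\}$, with maximum $1/\mathrm{MSE}_k(\rv_k^\star)-1$. If $(\rV,\bp)$ solves~\eqref{prob:UL}, then $\rv_k$ is a scalar multiple of $\rv_k^\star$.
\end{enumerate}
\end{theorem}

Thus optimal precoders exist, and they are scaled MMSE combiners for the noise vector $\one+\blam^\star$. Part (i) contains Proposition~6 of \cite{mcbs}, part (ii) contains Propositions~3 and~4, and part (iii) contains Proposition~8. Proposition~2 of \cite{mcbs}, on the full Lagrangian dual, is an intermediate step that we do not need; the Appendix recovers it as a consequence.

\section{Uplink-downlink duality}\label{sec:duality}
\subsection{An identity for the power gap}
Let $\set{V}_k:=\{\rv\in\set{T}_k\mid(\forall j)~a_j(\rv)<\infty\}$. Since all $\gamma_k$ are positive, every $\rT\in\Tg$ has $\rt_k\in\set{V}_k$, and every feasible point of~\eqref{prob:UL} has $\bp>\zero$ and $\rv_k\in\set{V}_k$. On these spaces, the downlink and uplink SINR constraints read
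\begin{gather}
s_k(\rT):=\nu_k^2|b_k(\rt_k)|^2-\sum_ja_k(\rt_j)-1\geq0,\label{eq:DLc}\\
\nu_k^2p_k|b_k(\rv_k)|^2\geq Q(\rv_k).\label{eq:ULc}
\end{gather}
For $\bp\geq\zero$ and $\bsig>\zero$, define the least output power of a combiner with unit gain,
\[
f_k(\bp,\bsig):=\inf\{Q(\rv)\mid\rv\in\set{V}_k,~b_k(\rv)=1\}.
\]
It is finite because $b_k(\rt_k^0)\neq0$, and positive because $|b_k(\rv)|^2\leq\E[\|\rh_k\|^2]\,\E[\|\rv\|^2]$. Like $Q$, it is nondecreasing and homogeneous in $(\bp,\bsig)$.

\begin{lemma}\label{lem:gap}
Let $(\bp,\bsig)>\zero$. The infimum $f_k=f_k(\bp,\bsig)$ is attained at a unique $\rw_k$, and
\begin{equation}\label{eq:pyth}
(\forall\rv\in\set{V}_k)\quad Q(\rv)=f_k|b_k(\rv)|^2+Q\big(\rv-b_k(\rv)\rw_k\big).
\end{equation}
Moreover, every $\rT\in\set{V}_1\times\cdots\times\set{V}_K$ satisfies
\begin{multline}\label{eq:gap}
\bsig^\T\bpi(\rT)-\one^\T\bp=\sum_k\Big[p_ks_k(\rT)+Q\big(\rt_k-b_k(\rt_k)\rw_k\big)\\
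+(f_k-\nu_k^2p_k)|b_k(\rt_k)|^2\Big].
\end{multline}
\end{lemma}
\begin{proof}
The space $\set{V}_k$ is a Hilbert space with squared norm $Q$. Indeed, along a Cauchy sequence, $\rv^{(n)}$ and each $\rh_j^\herm\rv^{(n)}$ converge in mean square, say to $\rv\in\set{T}_k$ and $y_j$, and an a.s.\ convergent subsequence shows that $y_j=\rh_j^\herm\rv$. The functional $b_k$ is nonzero and continuous, so Proposition~\ref{prop:facts}(a) gives $\rw_k$, and~\eqref{eq:pyth} is Pythagoras' theorem. Exchanging the order of summation in $\sum_{j,k}p_ja_j(\rt_k)$ gives
\[
\bsig^\T\bpi(\rT)-\one^\T\bp=\sum_k\big[p_ks_k(\rT)+Q(\rt_k)-\nu_k^2p_k|b_k(\rt_k)|^2\big].
\]
Substituting~\eqref{eq:pyth} yields~\eqref{eq:gap}.
\end{proof}

\subsection{Duality for a fixed noise vector}
We choose the uplink powers so that the last term of~\eqref{eq:gap} vanishes.

\begin{lemma}\label{lem:fixed}
There is a continuous map $\bar\bp:\R_{++}^L\to\R_{++}^K$ such that $(\forall k)~f_k(\bar\bp(\bsig),\bsig)=\nu_k^2\bar p_k(\bsig)$.
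\end{lemma}
\begin{proof}
Set $\bp^{(0)}=\zero$ and $p_k^{(n+1)}=f_k(\bp^{(n)},\bsig)/\nu_k^2$. Then $\bp^{(1)}>\zero$, and the sequence is nondecreasing because each $f_k$ is. In other words, $f_k(\bp^{(n)},\bsig)\geq\nu_k^2p_k^{(n)}$. For $n\geq1$, $\bp=\bp^{(n)}$, and $\rT=\rT^0$, all terms on the right of~\eqref{eq:gap} are therefore nonnegative, so $\one^\T\bp^{(n)}\leq\bsig^\T\bpi(\rT^0)$. Hence the sequence has a positive limit $\bar\bp(\bsig)$, which solves the equations because $f_k$ is continuous there by Proposition~\ref{prop:facts}(c). By induction, each $\bp^{(n)}$ is nondecreasing and homogeneous in $\bsig$. So is $\bar\bp$, which is thus continuous as well.
\end{proof}

The next lemma turns combiners into precoders at no extra cost. It uses the observation that, for scalars $\tau_k$,
\begin{equation}\label{eq:scale}
(\forall k)~\rt_k=\tau_k\rv_k\implies\bm{s}(\rT)=\bm{M}\,[|\tau_k|^2]_k-\one.
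\end{equation}

\begin{lemma}\label{lem:convert}
Let $(\rV,\bp)$ be feasible for~\eqref{prob:UL}. Then $\bm{M}$ is invertible, $\bq:=\bm{M}^{-1}\one>\zero$, and $\rT:=\rV\,\mathrm{diag}(\bq)^{1/2}$ belongs to $\Tg$. Furthermore, $\bsig^\T\bpi(\rT)\leq\one^\T\bp$, with equality if and only if $\bm{M}^\T\bp=\one$.
\end{lemma}
\begin{proof}
The constraints~\eqref{eq:ULc} say that $\bm{M}^\T\bp\geq\one$. So $\bm{D}$ has a positive diagonal and $\bm{D}^{-1}\bm{B}^\T\bp<\bp$. By Proposition~\ref{prop:facts}(b), $(\bm{M}^\T)^{-1}$ exists and is at least $\bm{D}^{-1}$, whence $\bq>\zero$. By~\eqref{eq:scale}, $\bm{s}(\rT)=\zero$. Finally,
\[
\bsig^\T\bpi(\rT)=\one^\T\bq\leq(\bm{M}^\T\bp)^\T\bq=\bp^\T\one,
\]
and the equality condition follows from $\bq>\zero$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Evaluate $Q$ and $\rw_k$ at $(\bar\bp,\bsig)$, where $\bar\bp=\bar\bp(\bsig)$, and put $\bar\rv_k:=\rw_k/\E[\|\rw_k\|_{\bsig}^2]^{1/2}$. Since $Q(\rw_k)=\nu_k^2\bar p_k$, the pair $(\bar\rV,\bar\bp)$ meets~\eqref{eq:ULc} with equality, that is, $\bar{\bm{M}}^\T\bar\bp=\one$. Lemma~\ref{lem:convert} converts it into a precoder $\bar\rT=\bar\rT(\bsig)\in\Tg$ of cost $\one^\T\bar\bp$. By~\eqref{eq:gap}, every $\rT\in\Tg$ has cost
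\begin{equation}\label{eq:sos}
\bsig^\T\bpi(\rT)=\one^\T\bar\bp+\sum_k\Big[\bar p_ks_k(\rT)+Q\big(\rt_k-b_k(\rt_k)\rw_k\big)\Big],
\end{equation}
and the terms in brackets are nonnegative. So $\bar\rT$ solves~\eqref{prob:DL}, and any solution has $\bm{s}(\rT)=\zero$ and $\rt_k\in\mathbb{C}\bar\rv_k$. By~\eqref{eq:scale} and the invertibility of $\bar{\bm{M}}$, it equals $\bar\rT$ up to phases.

Now let $(\rV,\bp)$ be feasible for~\eqref{prob:UL}, and let $\rT$ be its conversion. Lemma~\ref{lem:convert} and~\eqref{eq:sos} give
\[
\one^\T\bp\geq\bsig^\T\bpi(\rT)\geq\one^\T\bar\bp.
\]
Hence $(\bar\rV,\bar\bp)$ solves~\eqref{prob:UL}, and for any solution both inequalities are equalities. The first gives $\bm{M}^\T\bp=\one$, so $\bq=\bm{M}^{-1}\bm{M}^\T\bp$. The second says that $\rT$ solves~\eqref{prob:DL}. It follows that $\rV=\bar\rV$ up to phases, so $\bm{M}=\bar{\bm{M}}$ and $\bp=\bar\bp$.
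\end{proof}

\subsection{Choosing the noise vector}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first check that $\bpi(\bar\rT(\bsig))$ is continuous. Let $\bsig'\to\bsig$, and mark the objects attached to $\bsig'$ with a prime. Lemma~\ref{lem:fixed} gives $\bar\bp'\to\bar\bp$, so $c^{-1}Q\leq Q'\leq cQ$ with $c\to1$. Then
\[
Q(\rw_k')\leq cQ'(\rw_k')\leq cQ'(\rw_k)\leq c^2f_k,
\]
and~\eqref{eq:pyth} gives $Q(\rw_k'-\rw_k)\leq(c^2-1)f_k\to0$. The maps $a_j$ and $\rv\mapsto\E[\|\rv_l\|^2]$ are squared seminorms bounded by multiples of $Q$, so their values at $\rw_k'$ converge to those at $\rw_k$. Therefore $\bar{\bm{M}}$, $\bar{\bm{M}}^{-1}\one$, and $\bpi(\bar\rT)$ are continuous in $\bsig$.

Write $\rT_{\blam}:=\bar\rT(\one+\blam)$ and $\bm{g}(\blam):=\bpi(\rT_{\blam})-\bm{P}$. By part (i), $\tilde d(\blam)=\Lambda(\rT_{\blam},\blam)$, so $\tilde d$ is continuous. Also, $\tilde d(\blam)\leq\Lambda(\rT^0,\blam)\to-\infty$ as $\|\blam\|\to\infty$ in $\R_+^L$. Hence $\tilde d$ has a maximizer. For any maximizer $\blam^\star$ and any $\blam\geq\zero$,
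\[
\tilde d(\blam)\leq\tilde d(\blam^\star)\leq\Lambda(\rT_{\blam},\blam^\star)=\tilde d(\blam)+(\blam^\star-\blam)^\T\bm{g}(\blam).
\]
Taking $\blam=\blam^\star+\epsilon\bm{e}_l$ and letting $\epsilon\downarrow0$ gives $g_l(\blam^\star)\leq0$. If $\lambda_l^\star>0$, then $\blam=\blam^\star-\epsilon\bm{e}_l$ also gives $g_l(\blam^\star)\geq0$. So $\rT_{\blam^\star}$ is feasible for~\eqref{prob:main}, and its total power is $\Lambda(\rT_{\blam^\star},\blam^\star)=\tilde d(\blam^\star)$.

On the other hand, every $\rT$ feasible for~\eqref{prob:main} satisfies
\[
\one^\T\bpi(\rT)\geq\Lambda(\rT,\blam^\star)\geq\tilde d(\blam^\star).
\]
Thus $\rT_{\blam^\star}$ solves~\eqref{prob:main}, and every solution of~\eqref{prob:main} solves~\eqref{prob:DL} with $\bsig=\one+\blam^\star$. Conversely, every solution of the latter equals $\rT_{\blam^\star}$ up to phases, which affect neither powers nor SINRs.
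\end{proof}

\section{Optimal joint precoding structure}\label{sec:structure}
It remains to recognize $\rw_k$ as a scaled MMSE combiner.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Outside $\set{V}_k$, the MSE is infinite and the SINR is zero. For $\rv\in\set{V}_k$, put $b:=b_k(\rv)$ and $\rz:=\rv-b\rw_k$. By~\eqref{eq:mse} and~\eqref{eq:pyth},
\begin{align*}
\mathrm{MSE}_k(\rv)&=Q(\rz)+f_k\Big|b-\frac{\sqrt{p_k}}{f_k}\Big|^2+1-\frac{p_k}{f_k},\\
\SUL_k(\rv,\bp,\bsig)&=\frac{p_k|b|^2}{(f_k-p_k)|b|^2+Q(\rz)}\qquad(\rv\neq\zero),
\end{align*}
where $f_k>p_k$ because $a_k(\rw_k)\geq|b_k(\rw_k)|^2=1$ and $\bsig>\zero$. So $\rv_k^\star=\sqrt{p_k}\,\rw_k/f_k$ is the unique minimizer of the MSE. It attains the largest SINR, which is $p_k/(f_k-p_k)=1/\mathrm{MSE}_k(\rv_k^\star)-1$. The last claim holds because, by the proof of part (i), a solution of~\eqref{prob:UL} has $\bp=\bar\bp$ and $\rv_k\in\mathbb{C}\rw_k$.
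\end{proof}

\begin{remark}
The definition of $\tilde d$ places $\tilde d(\blam')-\tilde d(\blam)$ between $(\blam'-\blam)^\T\bm{g}(\blam')$ and $(\blam'-\blam)^\T\bm{g}(\blam)$. Since $\bm{g}$ is continuous, it is the gradient of $\tilde d$. The subgradient directions used in \cite{mcbs} are therefore gradients, as they are in the finite dimensional problem of \cite{fan}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
The duality theorem of \cite{mcbs} follows from the identity~\eqref{eq:gap}, a monotone sequence, and the maximization of a continuous function of $L$ variables. The nonconvexity of the SINR constraints causes no difficulty because each useful signal is a single linear functional. This makes the best combining direction unique and continuous in the parameters.

We have not revisited the convergence analysis of the algorithms in \cite{mcbs}, or its formulas for $\rv_k^\star$ under particular CSI patterns, which are applications of the theorem. As in \cite{mcbs}, the boundary case, in which the constraints can be met but not strictly, is not covered.

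\appendix[The full Lagrangian dual]
This appendix is not used in the proof of Theorem~\ref{thm:main}. Put $c_k(\rT):=(1+\sum_ja_k(\rt_j))^{1/2}$ and $y_k(\rT):=\nu_k|b_k(\rt_k)|$. For $(\blam,\bm{\mu})\geq\zero$, the full dual function of \cite{mcbs} is
\[
d(\blam,\bm{\mu}):=\inf_{\rT\in\set{T}}\Big\{\Lambda(\rT,\blam)+\sum_k\mu_k\big(c_k(\rT)-y_k(\rT)\big)\Big\}.
\]
Since $c_k\leq y_k$ on $\Tg$, we have $d(\blam,\bm{\mu})\leq\tilde d(\blam)$. We show that equality holds for $\mu_k=2\bar p_k\bar c_k$, where $\bsig=\one+\blam$ and $\bar c_k:=c_k(\bar\rT)=y_k(\bar\rT)$. By Theorem~\ref{thm:main}(ii), the maximum of $d$ is then attained and equals the optimum of~\eqref{prob:main}.

As $\bm{\mu}>\zero$, the expression in braces is infinite unless $(\forall k)~\rt_k\in\set{V}_k$. Fix such a $\rT$, and choose the phases of $\bar\rT$ so that $b_k(\bar\rt_k)$ and $b_k(\rt_k)$ lie on a common ray from the origin. By~\eqref{eq:gap} and $s_k=y_k^2-c_k^2$, the expression equals
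\begin{multline*}
\tilde d(\blam)+\sum_k\Big[\bar p_k(y_k-\bar c_k)^2+Q\big(\rt_k-b_k(\rt_k)\rw_k\big)\Big]\\
-\sum_k\bar p_k(c_k-\bar c_k)^2.
\end{multline*}
By~\eqref{eq:pyth}, the first sum is $\sum_kQ(\rt_k-\bar\rt_k)$. The second sum is no larger, since the triangle inequality in $\set{H}^{K+1}$ gives $(c_k-\bar c_k)^2\leq\sum_ja_k(\rt_j-\bar\rt_j)$. Hence $d(\blam,\bm{\mu})\geq\tilde d(\blam)$.

\begin{thebibliography}{99}
\bibitem{ngo} H.~Q. Ngo, A.~Ashikhmin, H.~Yang, E.~G. Larsson, and T.~L. Marzetta, ``Cell-free massive MIMO versus small cells,'' \emph{IEEE Trans. Wireless Commun.}, vol.~16, no.~3, 2017.
\bibitem{mcbs} L.~Miretti, R.~L.~G. Cavalcante, E.~Bj\"ornson, and S.~Sta\'nczak, ``UL-DL duality for cell-free massive MIMO with per-AP power and information constraints,'' \emph{IEEE Trans. Signal Process.}, vol.~72, 2024; arXiv:2301.06520.
\bibitem{marzetta} T.~L. Marzetta, E.~G. Larsson, H.~Yang, and H.~Q. Ngo, \emph{Fundamentals of Massive MIMO}. Cambridge University Press, 2016.
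\bibitem{team} L.~Miretti, E.~Bj\"ornson, and D.~Gesbert, ``Team MMSE precoding with applications to cell-free massive MIMO,'' \emph{IEEE Trans. Wireless Commun.}, vol.~21, no.~8, 2022.
\bibitem{rashid} F.~Rashid-Farrokhi, K.~J.~R. Liu, and L.~Tassiulas, ``Transmit beamforming and power control for cellular wireless systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~16, no.~8, 1998.
\bibitem{visotsky} E.~Visotsky and U.~Madhow, ``Optimum beamforming using transmit antenna arrays,'' in \emph{Proc. IEEE Veh. Technol. Conf.}, 1999.
\bibitem{schubert} M.~Schubert and H.~Boche, ``Solution of the multiuser downlink beamforming problem with individual SINR constraints,'' \emph{IEEE Trans. Veh. Technol.}, vol.~53, no.~1, 2004.
\bibitem{yulan} W.~Yu and T.~Lan, ``Transmitter optimization for the multi-antenna downlink with per-antenna power constraints,'' \emph{IEEE Trans. Signal Process.}, vol.~55, no.~6, 2007.
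\bibitem{wiesel} A.~Wiesel, Y.~C. Eldar, and S.~Shamai, ``Linear precoding via conic optimization for fixed MIMO receivers,'' \emph{IEEE Trans. Signal Process.}, vol.~54, no.~1, 2006.
\bibitem{zhang} L.~Zhang, R.~Zhang, Y.-C. Liang, Y.~Xin, and H.~V. Poor, ``On Gaussian MIMO BC-MAC duality with multiple transmit covariance constraints,'' arXiv:0809.4101, 2008.
\bibitem{fan} X.~Fan, Y.-F. Liu, and B.~Jiang, ``Joint beamforming and compression design for per-antenna power constrained cooperative cellular networks,'' arXiv:2309.05226, 2023.
\bibitem{attiah} K.~M. Attiah and W.~Yu, ``Uplink-downlink duality for beamforming in integrated sensing and communications,'' arXiv:2509.13661, 2025.
\bibitem{yates} R.~D. Yates, ``A framework for uplink power control in cellular radio systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~13, no.~7, 1995.
\bibitem{bengtsson} M.~Bengtsson and B.~Ottersten, ``Optimal and suboptimal transmit beamforming,'' in \emph{Handbook of Antennas in Wireless Communications}. CRC Press, 2001.
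\bibitem{twotime} L.~Miretti, R.~L.~G. Cavalcante, and S.~Sta\'nczak, ``Two-timescale joint power control and beamforming design with applications to cell-free massive MIMO,'' arXiv:2312.02080, 2023.
\bibitem{rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd~ed. McGraw-Hill, 1987.
\end{thebibliography}

\end{document}
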